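\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\DT}{\mathrm{DT}^{\sigma}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\orb}{\chi^{\mathsf{orb}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ztop}{Z_{\mathsf{top}}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Orientifold DT invariants and the linear OSV formula]{Orientifold Donaldson-Thomas invariants of Calabi-Yau threefolds and the linear OSV formula}
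\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective Calabi-Yau threefold with an involution which negates the holomorphic volume form. We study the orientifold Donaldson-Thomas invariants which count self-dual complexes supported on surfaces in $X$. We prove that, in an explicit range of charges, they are given by an exact formula which is linear in the topological string partition function of $X$, constant maps included. This is the identity behind the linear Ooguri-Strominger-Vafa conjecture of Denef, Esole and Padi. It follows that the orientifold invariants determine the Gromov-Witten invariants of $X$ in all genera. We also prove that, given the ordinary Donaldson-Thomas theory of $X$, the polar and the non-polar orientifold invariants determine each other. The results hold for every such threefold, of any Picard rank.
\end{abstract}

\maketitle
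\tableofcontents

\section*{Introduction}

\subsection*{Motivation}

Young \cite{Young} proposed that a three dimensional Calabi-Yau category with duality should have a Donaldson-Thomas (DT) theory with orthogonal and symplectic structure groups, and that this theory should count the BPS states of an orientifold. He constructed it for quivers by means of Hall modules. The foundations have since advanced considerably. The quiver invariants were interpreted geometrically in \cite{FY}, cohomological integrality is known for a large class of stacks \cite{BDIKP}, and Bu \cite{Bu1}, \cite{Bu2}, \cite{Bu3} has constructed moduli spaces and invariants of self-dual complexes on projective threefolds. This leaves two basic questions about a compact Calabi-Yau threefold $X$. What are its orientifold invariants, and how are they related to the curves in $X$?

Physics suggests an answer. The conjecture of Ooguri, Strominger and Vafa (OSV) equates a generating series of D4-D2-D0 states with $|\Ztop|^2$, where $\Ztop$ is the topological string partition function. Denef and Moore \cite{DM} explained the square by splitting the most polar D4-branes into a D6-brane and an anti-D6-brane. Mathematical versions of their formula were proved, assuming the Bayer-Macr\`i-Toda inequality, by Toda \cite{Toda1}, Feyzbakhsh and Thomas \cite{FT1} and Feyzbakhsh \cite{Fey}. In an orientifold the anti-D6-brane is the image of the D6-brane. Denef, Esole and Padi \cite[\S 4.4]{DEP} were thus led to conjecture that the orientifold series is \emph{linear} in $\Ztop$.

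In this paper we prove an exact linear formula for the most polar terms. One difficulty is special to the self-dual setting. Both D4-branes and D0-branes have self-dual charge, so their phases agree for every stability compatible with the duality. The moduli stacks therefore lie permanently on a wall of DT/PT type and contain strictly semistable objects. It is this degeneracy which produces the constant map factor of $\Ztop$, a square root of the degree zero DT series.

\subsection*{Main results}

Let $X$ be a smooth projective threefold with $\omega_X \simeq \cO_X$ and $H^1(\cO_X)=0$. Let $\iota$ be an involution of $X$ which acts by $-1$ on $H^0(\omega_X)$. Its fixed locus consists of a smooth, possibly empty, surface $S$ and finitely many points. Fix an $\iota$-invariant ample class $H$. The functor
\[
\D = R\mathcal{H}om(\iota^*(-), \cO_X)[1]
\]
is a duality on $D^b(X)$. It has two types of self-dual objects, labelled by a sign $\kappa$. For a $\D$-invariant Chern character $v$ we consider the large volume orientifold DT invariant $\DT(v) \in \mathbb{Q}$. It is the Behrend weighted orbifold Euler characteristic of Bu's epsilon motive; see Section \ref{sec:hall}. No orientation data is needed.

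Let $I_{\beta,m}$ be the DT invariant which counts subschemes $C \subset X$ with $[C]=\beta$ and $\chi(\cO_C)=m$. Write $M(q)=\prod_{k \geq 1}(1-q^k)^{-k}$, let $\chi_X$ be the Euler characteristic of $X$ and put
\begin{equation}\label{eq:top}
\Ztop(q,Q) = \sum_{\beta,m} Z_{\beta,m}\, q^m Q^{\beta} = M(-q)^{-\chi_X/2} \sum_{\beta,m} I_{\beta,m}\, q^m Q^{\beta}.
\end{equation}
This is $M(-q)^{\chi_X/2}$ times the stable pairs series \cite{Bri}. By the correspondence of \cite{MNOP}, proved in general by Pardon \cite{Par}, it is equivalent to the Gromov-Witten theory of $X$.

Our main result, Theorem \ref{thm:osv}, holds in any Picard rank. We state it here when $H$ generates $\mathrm{Pic}(X)$ modulo torsion. Write $S=bH$ and let $T$ be the order of the torsion subgroup of $\mathrm{Pic}(X)$. For $n \geq 0$ put
\[
Z^{\sigma}_n(q) = \sum_{k} \DT \big(0,2nH,0,\tfrac{1}{3}n^3H^3-k \big)\, q^k.
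\]
Let $N_n$ be the dimension of the $\kappa$-eigenspace of $\iota$ on $H^0(\cO_X(2nH))$.

\begin{thm}[Theorem \ref{thm:osv} and Corollary \ref{cor:osv}]\label{thm:A}
There is a constant $\gamma \geq 0$ such that, for all sufficiently large $n$, the identity
\[
Z^{\sigma}_n(q) = \frac{T}{2}\, \frac{\partial}{\partial y}\Big|_{y=-1} \left( y^{N_n}\, \Ztop^{<n}\Big( \frac{q^2}{y}, \frac{q^{2n}}{y^{2n+\kappa b}} \Big)\, Z_0^{\sigma}\Big(-\frac{q}{y^2}\Big) \right)
\]
holds in all $q$-degrees $k < H^3\big(\frac{1}{3}n(2n-1)-2\gamma n\big)$. Here $\Ztop^{<n}(q,Q)$ is the sum of the terms $Z_{\beta,m}q^mQ^{H\beta}$ with $H\beta<H^3(n-\frac12)$. For a quintic we can take $\gamma=0$ and any $n \geq 2$.
\end{thm}

Thus about $\frac23 H^3n^2$ coefficients of $Z_n^{\sigma}$ are computed by the curves in $X$ and by one series $Z^{\sigma}_0$, which counts zero dimensional objects and is independent of $n$. The formula can be inverted.

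\begin{thm}[Theorem \ref{thm:gw}]
For either sign $\kappa$, the orientifold DT invariants of $(X,\iota)$ determine $\Ztop$, and hence the Gromov-Witten invariants of $X$ in all genera and all numerical curve classes.
\end{thm}

Our last result concerns all charges. Call $v$ polar if $\ch_3(v) > C\, H^2\ch_1(v)$, where the constant $C$ is fixed in Section \ref{sec:polar}. For a quintic $C=0$.

\begin{thm}[Theorem \ref{thm:polar}]\label{thm:C}
Every polar orientifold DT invariant is a finite linear combination of non-polar ones. Conversely, every orientifold DT invariant is a finite linear combination of polar ones. In both directions the coefficients are polynomials in ordinary DT invariants of $X$.
\end{thm}

The proofs use wall-crossing in the Hall module. We bound the walls by the method of \cite{Toda1}, \cite{FT1}, \cite{Fey}, and the second half of Theorem \ref{thm:C} adapts the rank reduction of \cite{FT2}. The results are unconditional because an inequality of Bayer-Macr\`i-Toda type is now available at large volume on every Calabi-Yau threefold (Theorem \ref{thm:bg}).

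Two limitations should be stated. In its physical form the conjecture of \cite{DEP} is an asymptotic statement about non-polar terms. Passing to it from Theorem \ref{thm:A} would require modularity of $Z_n^{\sigma}$, which we do not prove. We also do not evaluate $Z_0^{\sigma}$.

\subsection*{Notation}
We work over $\mathbb{C}$. Stacks are locally of finite type and have affine stabilizers. The Behrend function \cite{Beh} of a stack $\cY$ is denoted by $\nu_{\cY}$.

\section{Background material}

\subsection{Self-dual complexes}\label{sec:sd}

Let $\Lambda \subset H^{\bullet}(X,\mathbb{Q})$ be the group of Chern characters. For $a \in \Lambda$ write
\[
r(a)=\ch_0, \qquad c(a)=\frac{H^2\ch_1}{H^3}, \qquad s(a)=\frac{H\ch_2}{H^3}, \qquad t(a)=\frac{\ch_3}{H^3}.
\]
We call $c(a)$ the degree of $a$. Let $\eta \leq 1$ be the positive generator of $c(\Lambda)$. The functor $\D$ acts on $\Lambda$ by
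\[
\sigma(a)=(-\ch_0,\ \iota^*\ch_1,\ -\iota^*\ch_2,\ \ch_3).
\]
Let $\Lambda^{\sigma}$ be the fixed subgroup. The Euler form is skew-symmetric and satisfies $\chi(\sigma a,\sigma a')=\chi(a',a)$.

A self-dual complex is a complex $E$ with an isomorphism $E \simeq \D E$ which is symmetric up to a fixed sign \cite[\S 6.2]{Bu2}. For any complex $A$, exchanging the factors defines an involution of
\[
R\mathrm{Hom}(\D A,A)[1] \simeq R\Gamma(A \otimes \iota^*A).
\]
The tangent complex to the stack of self-dual complexes at $E$ is an eigenspace of this involution for $A=E$. We label the two choices of sign by its eigenvalue $\kappa$. Both the shift $[1]$ and $\iota^*$ negate the Serre pairing, so $\D$ preserves it. Hence the derived stack of self-dual complexes is $(-1)$-shifted symplectic, and the classical stacks below are d-critical \cite{BBBJ}.

Let $N(A)$ be the Euler characteristic of the $\kappa$-eigenspace of $R\Gamma(A \otimes \iota^*A)$. It is the negative of the function $\mathcal{E}$ of \cite{Young}.

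\begin{Lem}\label{lem:N}
If $A$ has class $a$, then $N(A)$ equals
\[
N(a)=\tfrac12 \chi(\cO_X, a \cdot \iota^*a)+\kappa\big(r(a)+S\, \ch_2(a)\big).
\]
In particular $N(\sigma a)=-N(a)$.
\end{Lem}

\begin{proof}
On the fixed locus the involution of $A \otimes \iota^*A$ has character $\ch(\mathrm{Sym}^2A)-\ch(\wedge^2A)=\sum_i 2^i\ch_i(a)$. Let $p$ be the number of isolated fixed points. By the holomorphic Lefschetz formula the trace on cohomology is
\[
\int_X \Big(\sum_i 2^i\ch_i(a)\Big)\, \mathrm{td}(X) \tanh(S/2)+\frac{p}{8}\,r(a).
\]
Since $c_1(X)=0$, this is $2S\,\ch_2(a)$ plus a fixed multiple of $r(a)$. The case $A=\cO_X$ shows that the multiple is $2$.
\end{proof}

\subsection{Tilt stability}\label{sec:tilt}

We refer to \cite{BMT}, \cite{BMS}. Let $\mathcal{B}$ be the tilt of $\mathrm{Coh}(X)$ at slope zero. It is generated by torsion sheaves, slope semistable sheaves with $c>0$, and shifts $F[1]$ of slope semistable torsion free sheaves with $c \leq 0$. For $w>0$ the tilt slope on $\mathcal{B}$ is $(s-wr)/c$, with value $+\infty$ if $c=0$. We call the resulting notion $w$-semistability. Objects of $\mathcal{B}$ have $c \geq 0$. If $c=0$, then $s-wr \geq 0$, with equality only for zero dimensional sheaves. Slope semistable sheaves and $w$-semistable objects satisfy the Bogomolov inequality $c^2 \geq 2rs$.

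Let $\cP_w$ be the category of complexes $E$ which fit into a triangle
\begin{equation}\label{eq:tri}
F \rightarrow E \rightarrow R[-1],
\end{equation}
where $F$ is zero or $w$-semistable of tilt slope zero and $R$ is a zero dimensional sheaf. This category is abelian: $\cP_w[1]$ is the subcategory of the double tilted heart of \cite{BMT} on which $s-wr$ vanishes. It is preserved by $\D$, by \cite[Proposition 5.1.3]{BMT} and the isomorphism $\D(\cO_x[-1]) \simeq \cO_{\iota x}[-1]$.

\begin{Thm}\label{thm:bg}
There are constants $w_0,\gamma \geq 0$ such that the following hold for all rational $w>w_0$.
\begin{enumerate}
\item Every $w$-semistable object of tilt slope zero satisfies $t \leq (\frac{w}{3}+\gamma)c$.
\item The objects of $\cP_w$ of class $a$ form a finite type open substack $\M_{w,a}$ of the stack of complexes, and $\M_{w,a}$ has a proper good moduli space.
\end{enumerate}
\end{Thm}

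For a quintic, (1) holds with $w_0=\gamma=0$ by Li \cite{Li}. In general it is a weak form of the large volume tilt inequality of \cite{OAI}; see also \cite{CF}, \cite{LLPZ}, \cite{Rek}. Given (1), the objects of $\cP_w[1]$ are the semistable objects of phase one for the Bridgeland stability conditions of \cite{BMT}, \cite{BMS}. Part (2) is the existence of their moduli spaces \cite{PT}, \cite{AHLH}, \cite{CF}, \cite{LLL}. By \cite{Bu3}, the stack $\M^{\sigma}_{w,v}$ of self-dual objects of $\cP_w$ of class $v \in \Lambda^{\sigma}$ also has a proper good moduli space.

For $w>w_0$ every object of $\cP_w$ therefore satisfies
\begin{equation}\label{eq:bounds}
s=wr, \qquad c \geq |r|\sqrt{2w}, \qquad t \leq \Big(\frac{w}{3}+\gamma\Big)c.
\end{equation}
The $\sigma$-invariant additive function $\ell=(\frac{w}{3}+\gamma+1)c-t$ is bounded below by a positive constant on non-zero objects. Hence $\cP_w$ has finite length.

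Call $w$ a wall in degree $c_0$ if $\cP_w$ contains an object with $c \leq c_0$ and $r \neq 0$. Then $2wr^2 \leq c_0^2$ and $2H^3wr \in \mathbb{Z}$. So the walls in degree $c_0$ are rational, and only finitely many exceed a given positive number.

\begin{Lem}\label{lem:nearby}
Fix $w$ and $c_0$, and let $w_-<w<w_+$ be sufficiently close to $w$. A complex $E$ of degree at most $c_0$ lies in $\cP_{w_{\pm}}$ if and only if $E \in \cP_w$, $r(E)=0$ and $\pm r(E') \geq 0$ for all subobjects $E' \subset E$ in $\cP_w$.
\end{Lem}

\begin{proof}
As $w_{\pm}$ are not walls, we may assume that $r(E)=s(E)=0$. Let $F \in \mathcal{B}$ have $r=s=0$ and $0<c \leq c_0$. By the wall and chamber structure of tilt stability \cite[Appendix B]{BMS}, $F$ is $w_{\pm}$-semistable if and only if it is $w$-semistable and is not destabilized at $w_{\pm}$ by a subobject $F'$ with $s(F')=wr(F')$. The last condition says that $\pm r(F') \geq 0$.

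It remains to compare subobjects of $F$ and of $E$ in \eqref{eq:tri}. Taking $\mathcal{B}$-cohomology sends a subobject of $E$ to a subobject $F'$ as above of the same rank. Conversely, enlarge $F'$ by the maximal zero dimensional subobject of $F/F'$. The result is a subobject of $E$ in $\cP_w$ of the same rank.
\end{proof}

In particular, the part of $\cP_w$ of degree at most $c_0$ is constant between walls. Beyond the last wall, the object $F$ in \eqref{eq:tri} is a slope semistable two dimensional sheaf with $H\ch_2(F)=0$. We call this the large volume chamber.

\subsection{Orbifold Euler characteristics}\label{sec:orb}

We use Joyce's stack functions \cite{Joy1}, as summarized in \cite[\S 2]{JS}. For a stack $\mathcal{F}$, the vector space $\SF(\mathcal{F})$ is spanned by representable morphisms $\cW \rightarrow \mathcal{F}$ from finite type stacks, modulo the cut and paste relations. Joyce defines a quotient $\overline{\SF}(\mathcal{F})=\overline{\SF}(\mathcal{F},\chi,\mathbb{Q})$ with the following properties \cite[\S 2.4]{JS}.
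\begin{enumerate}
\item[(a)] Pushforward, pullback and fibre product descend to $\overline{\SF}$.
\item[(b)] In $\overline{\SF}$, the class of $[Y/\mathsf{GL}_n]$ is a linear combination of the classes of $[Y/D]$ for certain subtori $D \subset \mathsf{GL}_n$, with coefficients independent of $Y$.
\item[(c)] $\overline{\SF}(\mathcal{F})$ is spanned by classes $[U \times BD \rightarrow \mathcal{F}]$, with $U$ a variety and $D$ a diagonalizable group. Those with $\dim D=k$ span the part of virtual rank $k$.
\item[(d)] In the version without representability, $\overline{\SF}(\mathrm{Spec}\,\mathbb{C})$ has the basis $[BD]$, indexed by isomorphism classes of diagonalizable groups.
\end{enumerate}

Using (d), define $\orb$ of a finite type stack by sending $[BD]$ to $1/|D|$ if $D$ is finite and to $0$ otherwise. The weighted version $\orb(\cW,\nu)$, for a constructible function $\nu$, is defined using the level sets of $\nu$. For a torus quotient $[Y/D]$ we obtain the usual orbifold Euler characteristic of the open substack with finite stabilizers.

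Every finite type stack is stratified by quotients $[Y/\mathsf{GL}_n]$. Hence (b) reduces two further facts to torus quotients, for which they are elementary. First, $\orb$ is multiplicative in finite \'etale covers. Second, Fubini's theorem holds: if $\cW \rightarrow U$ is a morphism to a variety, then the class in (d) of the fibre $\cW_u$ is a constructible function of $u$ whose Euler integral is the class of $\cW$.

For a finite type stack $\cW$ over $\mathcal{F}$ put $\varphi_{\cW}(x)=\orb(\mathrm{Spec}\,\mathbb{C} \times_{x,\mathcal{F}} \cW)$.

\begin{Def}
An element $m \in \SF(\mathcal{F})$ is regular if $\orb(m \times_{\mathcal{F}} \cW)=\orb(m,\varphi_{\cW})$ for all $\cW$.
\end{Def}

Regularity depends only on the class in $\overline{\SF}$ and is preserved by pushforward. For a $\Gm$-representation $W$ without weight zero, write $\|W\|=\sum_k \frac{1}{|k|}\dim W_k$. This is the orbifold Euler characteristic of $[(W \setminus 0)/\Gm]$.

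\begin{Lem}\label{lem:reg}
\leavevmode
\begin{enumerate}
\item Elements of pure virtual rank zero are regular.
\item Let $\Gm$ act on a unipotent group $\mathsf{U}$, with no weight zero in $\mathrm{Lie}\,\mathsf{U}$. Let $\Gm \ltimes \mathsf{U}$ act on a variety $Y$ with $Y^{\Gm}=\{y\}$, and put $\cY=[Y/\Gm \ltimes \mathsf{U}]$. Then $[\cY]-[y/\Gm]$ is regular in $\SF(\cY)$, and for any constructible function $\nu$ on $\cY$,
\[
\orb(\cY,\nu)=\orb\big([(Y \setminus y)/\Gm],\nu\big)-\|\mathrm{Lie}\,\mathsf{U}\|\,\nu(y).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
By (c), it suffices to prove (1) for $[U \times BD]$ with $D$ finite. This case follows from the two facts above.

For (2), write $[\cY]=\sum_i c_i[U_i \times BD_i]$ in $\overline{\SF}(\cY)$. Each $D_i$ embeds in $\Gm \ltimes \mathsf{U}$, so it is finite or $\Gm$. In the second case, conjugacy of maximal tori identifies each $\{u\} \times BD_i \rightarrow \cY$ with $[y/\Gm] \rightarrow \cY$.

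Pull this identity back along $[Y/\Gm] \rightarrow \cY$, which has fibre $\mathsf{U}$. The preimage of $\{u\} \times BD_i$ is $[\mathsf{U}/D_i]$. If $D_i$ is finite, it has $\orb=1/|D_i|$. If $D_i=\Gm$, it is the union of $B\Gm$ and a Deligne-Mumford stack with $\orb=\|\mathrm{Lie}\,\mathsf{U}\|$. Comparing coefficients of $[B\Gm]$ gives $\sum_{D_i=\Gm}c_i\chi(U_i)=1$. Comparing $\orb(-,\nu)$ then gives the formula. By Fubini, the terms with $D_i=\Gm$ together contribute to $\orb(- \times_{\cY}\cW)$ exactly as $[y/\Gm]$ does. They contribute zero to $\orb(-,\varphi_{\cW})$, as does $[y/\Gm]$. The other terms are regular by (1).
\end{proof}

\section{Hall modules and wall-crossing}

\subsection{Definition of the invariants}\label{sec:hall}

Fix a rational $w>w_0$. Let $\M$ and $\M^{\sigma}$ be the stacks of objects and of self-dual objects of $\cP_w$. The motivic Hall algebra is $\mathcal{H}_w=\prod_a \SF(\M_{w,a})$, where the first factor of a product is the subobject. By Theorem \ref{thm:bg}(2), each class is a sum of classes of non-zero objects in only finitely many ways. So products, exponentials and logarithms are well defined. The functor $\D$ induces an anti-involution of $\mathcal{H}_w$.

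The Hall module is $\mathcal{M}_w=\prod_v \SF(\M^{\sigma}_{w,v})$. Its action $\star$ is defined by the correspondence
\begin{equation}\label{eq:corr}
\M \times \M^{\sigma} \xleftarrow{\ \mathrm{gr}\ } \mathbf{F} \longrightarrow \M^{\sigma},
\end{equation}
where $\mathbf{F}$ is the stack of self-dual objects with an isotropic subobject $A$, and $\mathrm{gr}$ records $(A,A^{\perp}/A)$; see \cite{Young}, \cite{Bu2}.

Let $\mathfrak{g}_w \subset \mathcal{H}_w$ be Joyce's Lie algebra of virtual indecomposables. It is preserved by $\D$. The image in $\overline{\SF}$ of an element $u \in \mathfrak{g}_w$ of class $a$ has the form $\sum_i c_i[U_i \times B\Gm]$, with $\Gm$ acting by scalars \cite[\S 3.1]{JS}. Put $\int u=-\sum_i c_i\chi(U_i,\nu_{\M})$. We use the following known results. In (1) and (3), $\delta$ is the characteristic function of the semistable objects of one slope, including zero, for a slope function on $\cP_w$.

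\begin{Thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 8.7]{Joy2})} The element $\log\delta$ lies in $\mathfrak{g}_w$.
\item \textup{(\cite[Theorem 5.14]{JS}, and \cite{Toda2} for complexes)} If $u,u' \in \mathfrak{g}_w$ have classes $a,a'$, then $\int[u,u']=(-1)^{\chi(a,a')+1}\chi(a,a')\int u\int u'$.
\item \textup{(\cite[\S 5.6.3]{Bu1}, \cite[Theorem 4.1.6]{Bu2})} Suppose that $\sigma$ negates the slope function and that the slope is zero. Let $\delta^{\sigma}$ be the characteristic function of the semistable self-dual objects. Then $\delta^{-1/2}\star\delta^{\sigma}$ has pure virtual rank zero.
\end{enumerate}
\end{Thm}

The integrals of the components of $\log \delta$ are the generalized DT invariants of $X$ in the sense of \cite{JS}, \cite{PT}. We call them ordinary DT invariants. They do not involve $\iota$ or $\kappa$.

\begin{Def}
Let $\delta_w$ and $\delta^{\sigma}_w$ be the characteristic functions of $\M$ and $\M^{\sigma}$, and put $\epsilon_w^{\sigma}=\delta_w^{-1/2}\star\delta_w^{\sigma}$. The orientifold DT invariant of class $v \in \Lambda^{\sigma}$ is
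\[
\DT_w(v)=\orb(\epsilon^{\sigma}_{w,v},\nu_{\M^{\sigma}}).
\]
Its value in the large volume chamber is denoted by $\DT(v)$.
\end{Def}

The element $\epsilon_w^{\sigma}$ is Bu's. His numerical invariants, like the index of \cite{DEP}, do not divide by the orders of finite stabilizers. With our convention, $\DT_w(v)$ is Behrend's weighted Euler characteristic \cite{Beh} of $\M^{\sigma}_{w,v}$ whenever this stack is Deligne-Mumford. We have $\DT(0)=1$. In degree zero the invariants do not depend on $w$, and they vanish unless $v=-j\pt$ with $j \geq 0$.

\subsection{Integration on the Hall module}

The next lemma is a weighted form of the Behrend function identities of \cite{JS}. Weights of this kind appear in the work of Kiem and Li \cite{KL}.

\begin{Lem}\label{lem:beh}
Let $\Gm$ act on a smooth affine variety $V$, let $Z$ be the critical locus of an invariant function $f$ and let $y \in Z$ be a fixed point. Let $V_{\pm} \subset T_yV$ be the subspaces of positive and negative weight, and let $Z^{\pm}$ be the set of $z \in Z$ with $\lim_{\lambda \rightarrow 0}\lambda^{\pm 1}z=y$. Then
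\[
\nu_Z(y)=(-1)^{\dim V_++\dim V_-}\nu_{Z^{\Gm}}(y)
\]
and
\[
\orb\big([(Z^+ \setminus y)/\Gm],\nu_Z\big)-\orb\big([(Z^- \setminus y)/\Gm],\nu_Z\big)=\big(\|V_+\|-\|V_-\|\big)\nu_Z(y).
\]
\end{Lem}

\begin{proof}
Let $\psi(z)$ be the Euler characteristic of the Milnor fibre of $f$ at $z$. Then $(-1)^{\dim V}(1-\psi)$ is the extension of $\nu_Z$ by zero \cite{Beh}. The circle acts on the Milnor fibre at $y$, so $\psi(y)$ is unchanged if we restrict $f$ to $V^{\Gm}$. This proves the first identity.

For the second we work analytically locally on $V/\!\!/\Gm$. By Luna's slice theorem we may assume that $V=V_- \oplus V_0 \oplus V_+$ and $y=0$. The morphisms
\[
\pi^{\pm}:[\{v_{\pm} \neq 0\}/\Gm] \rightarrow V/\!\!/\Gm
\]
are proper. They coincide away from $V_0$, and their fibres over $V_0$ are weighted projective stacks. So the orbifold pushforwards of constructible functions satisfy
\[
\pi^+_*1-\pi^-_*1=\big(\|V_+\|-\|V_-\|\big)1_{V_0}.
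\]
Now apply the nearby cycle operator of $f$, which commutes with proper pushforward. This remains true for orbifolds: on a chart $U/\Gamma$ of the coarse space, the function $1/|\mathrm{Stab}|$ is the pushforward of the constant $1/|\Gamma|$ along a finite map. Evaluating at $0$ gives
\[
\orb\big([(V_+ \setminus 0)/\Gm],\psi\big)-\orb\big([(V_- \setminus 0)/\Gm],\psi\big)=\big(\|V_+\|-\|V_-\|\big)\psi(0).
\]
Subtract this from the same identity for the function $1$.
\end{proof}

\begin{Rem}
The orbifold weights cannot be dropped. Take $f=z\phi^2$, where $z$ and $\phi$ are coordinates on lines of weight $2$ and $-1$. The lemma reads $-\frac12-0=\frac12-1$, whereas the unweighted sides are $-1$ and $0$.
\end{Rem}

For $m=\sum_v m_v \in \mathcal{M}_w$ put $\int^{\sigma}m=\sum_v\orb(m_v,\nu_{\M^{\sigma}})\,\xi^v$. For $a \in \Lambda$ define an operator on such series by
\[
\rho_a\,\xi^v=(-1)^{\chi(a,v)+N(a)+1}\Big(\chi(a,v)+\frac12N(a)\Big)\,\xi^{v+a+\sigma a}.
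\]
Lemma \ref{lem:N} gives $\rho_{\sigma a}=-\rho_a$.

\begin{Prop}\label{prop:int}
Let $u \in \mathfrak{g}_w$ have class $a$ and let $m \in \mathcal{M}_w$ be regular of class $v$. Then $(u-\D u)\star m$ is regular and
\[
\int^{\sigma}(u-\D u)\star m=\Big(\int u\Big)\,\rho_a\int^{\sigma}m.
\]
\end{Prop}

\begin{proof}
First fix objects $A \in \M_{w,a}$ and $E \in \M^{\sigma}_{w,v}$. Put $B=A \oplus E \oplus \D A$, with $\Gm$ acting by weights $1,0,-1$. Let $\cY^+$ and $\cY^-$ be the pullbacks of $\mathrm{gr}$ in \eqref{eq:corr} to $[A/\Gm] \times \{E\}$ and $[\D A/\Gm] \times \{E\}$. We claim that $z_{A,E}=[\cY^+]-[\cY^-] \in \SF(\M^{\sigma})$ is regular and that
\begin{equation}\label{eq:local}
\orb(z_{A,E},\nu_{\M^{\sigma}})=(-1)^{\chi(a,v)+N(a)}\Big(\chi(a,v)+\frac12N(a)\Big)\nu_{\M}(A)\,\nu_{\M^{\sigma}}(E).
\end{equation}

Let $\mathsf{G}$ be the reductive stabilizer of the closed point in the closure of $B$. By \cite{AHR}, after an \'etale base change of its good moduli space, $\M^{\sigma}$ becomes $[Z/\mathsf{G}]$ with $Z$ affine. After shrinking, embed $Z$ equivariantly in a smooth affine $\mathsf{G}$-variety $V$ with the same tangent space at the closed point. The d-critical structure lifts to a function $f$ on $V$, which we may average to be invariant. By \cite[Proposition 2.7]{Joy3}, we have $Z=\mathrm{Crit}(f)$ after shrinking again.

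The graded object $B$ gives a point $y \in Z$ and a subgroup $\Gm \subset \mathsf{G}$ which fixes it. Let $\mathsf{L}$ be the centralizer of this subgroup and let $\mathsf{U}^{\pm}$ be the associated opposite unipotent subgroups. The stacks $\M \times \M^{\sigma}$ and $\mathbf{F}$ are unions of components of the stacks of graded and filtered points of $\M^{\sigma}$. These constructions commute with our base change, and for quotient stacks they are computed in \cite[Theorem 1.4.8]{HL}. Hence $[Z^{\Gm}/\mathsf{L}]$ is an \'etale chart of $\M \times \M^{\sigma}$ near $(A,E)$, and
\[
\cY^{\pm} \simeq [Z^{\pm}/\Gm \ltimes \mathsf{U}^{\pm}].
\]
By Lemma \ref{lem:reg}(2), $z_{A,E}$ is regular.

For $k>0$ put
\[
e_k=\dim(T_yV)_k-\dim(\mathrm{Lie}\,\mathsf{G})_k-\dim(T_yV)_{-k}+\dim(\mathrm{Lie}\,\mathsf{G})_{-k}.
\]
Recall that $\nu_{[Z/\mathsf{G}]}=(-1)^{\dim \mathsf{G}}\nu_Z$. Lemmas \ref{lem:reg} and \ref{lem:beh} give
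\[
\orb(z_{A,E},\nu_{\M^{\sigma}})=\Big(\sum_k\frac{e_k}{k}\Big)\nu_{\M^{\sigma}}(B), \qquad \nu_{\M^{\sigma}}(B)=(-1)^{\sum_k e_k}\nu_{\M}(A)\,\nu_{\M^{\sigma}}(E).
\]
The Hessian of $f$ is a nondegenerate invariant form on $T_yV/T_yZ$. So $e_k$ is unchanged if $T_yV$ is replaced by $T_yZ$. By Serre duality, $e_k$ is then the Euler characteristic of the weight $k$ part of the tangent complex at $B$. This part is $R\mathrm{Hom}(E,A)[1]$ for $k=1$, the $\kappa$-eigenspace of $R\mathrm{Hom}(\D A,A)[1]$ for $k=2$, and zero for $k>2$. Thus $e_1=\chi(a,v)$ and $e_2=N(a)$, which proves \eqref{eq:local}.

To prove the proposition we may take $u=[U \times B\Gm]$. Let $\cW$ be a finite type stack over $\M^{\sigma}$. By regularity of $m$ and Fubini over $U$, the number $\orb\big(((u-\D u)\star m) \times_{\M^{\sigma}}\cW\big)$ is the integral of $\orb(z_{A,E}\times_{\M^{\sigma}}\cW)$ over $A \in U$ and $E \in m$. Taking for $\cW$ the level sets of a constructible function $\varphi$, we see likewise that $\orb((u-\D u)\star m,\varphi)$ is the integral of $\orb(z_{A,E},\varphi)$. The choice $\varphi=\varphi_{\cW}$ proves regularity. The choice $\varphi=\nu_{\M^{\sigma}}$ and \eqref{eq:local} prove the formula.
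\end{proof}

\subsection{The wall-crossing formula}\label{sec:wc}

Consider the slope functions $\mu_{\pm}=\mp r/\ell$ on $\cP_w$. Let $\delta_{\pm}$ be the characteristic function of the $\mu_{\pm}$-semistable objects of slope zero, and let $\delta^{\sigma}_{\pm}$ be that of the self-dual ones. Let $g_{\pm}$ be the characteristic function of the objects all of whose Harder-Narasimhan factors have positive $\mu_{\pm}$-slope. Define
\begin{equation}\label{eq:x}
x_w=\log\big(\delta_+^{-1/2}\,g_+^{-1}\,g_-\,\delta_-^{1/2}\big).
\end{equation}
Each $g_{\pm}$ is an ordered product of elements as in Theorem \ref{thm:known}(1). By the Baker-Campbell-Hausdorff formula, $x_w \in \mathfrak{g}_w$. Put $J_w(a)=\int x_{w,a}$. By Theorem \ref{thm:known}(2), this is a polynomial in ordinary DT invariants of $X$. It vanishes unless $a$ is the class of an object of $\cP_w$.

If $c(a)<\sqrt{2w}$, then by \eqref{eq:bounds} every subquotient of an object of class $a$ has rank zero. In such degrees $g_{\pm}=1$ and $\delta_+=\delta_-$. Hence
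\begin{equation}\label{eq:low}
x_{w,a}=0 \quad \text{if } c(a)<\sqrt{2w}.
\end{equation}

That self-dual wall-crossing is generated by the elements $u-\D u$ was found by Bu \cite{Bu1}, \cite{Bu2}. We need the following closed form.

\begin{Thm}\label{thm:wc}
We have $J_w(\sigma a)=-J_w(a)$ and
\[
\sum_v\DT_{w_+}(v)\,\xi^v=\exp\Big(\frac12\sum_aJ_w(a)\rho_a\Big)\sum_v\DT_{w_-}(v)\,\xi^v.
\]
In each degree, $w_{\pm}$ are chosen as in Lemma \ref{lem:nearby}.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:nearby}, $\epsilon^{\sigma}_{w_{\pm}}=\delta_{\pm}^{-1/2}\star\delta_{\pm}^{\sigma}$. The duality negates $\mu_{\pm}$. So the positive part of the Harder-Narasimhan filtration of a self-dual object is isotropic, with semistable reduction. Existence and uniqueness of these filtrations give
\[
\delta_w=g_{\pm}\,\delta_{\pm}\,\D(g_{\pm}), \qquad \delta_w^{\sigma}=g_{\pm}\star\delta_{\pm}^{\sigma}.
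\]
Put $h_{\pm}=g_{\pm}\delta_{\pm}^{1/2}$, so that $e^{x_w}=h_+^{-1}h_-$. The first identity says that $h_+\D(h_+)=h_-\D(h_-)$. Therefore $e^{x_w}\D(e^{x_w})=1$, that is, $\D x_w=-x_w$. The second identity says that $h_+\star\epsilon^{\sigma}_{w_+}=h_-\star\epsilon^{\sigma}_{w_-}$. Hence
\[
\epsilon_{w_+}^{\sigma}=\exp\big(\tfrac12(x_w-\D x_w)\big)\star\epsilon_{w_-}^{\sigma}.
\]
The element $\epsilon_{w_-}^{\sigma}$ is regular by Theorem \ref{thm:known}(3) and Lemma \ref{lem:reg}(1). Now apply Proposition \ref{prop:int} repeatedly.
\end{proof}

\section{The linear OSV formula}

Throughout this section $n \geq 2$ is an integer such that
\[
w_n=\tfrac12(n-\eta)^2 \geq w_0.
\]
A class of rank one and degree $n$ has the form
\begin{equation}\label{eq:a}
a=e^{nH+\lambda}(1,0,-\beta,-m),
\end{equation}
where $\lambda$ is a divisor class modulo torsion with $H^2\lambda=0$. Put $d(a)=H\beta-\frac12H\lambda^2$. Then
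\begin{equation}\label{eq:st}
s(a)=\frac{n^2}{2}-\frac{d(a)}{H^3}, \qquad \ch_3(a)=\frac{n^3H^3}{6}-n\,d(a)+\frac{\lambda^3}{6}-\lambda\beta-m.
\end{equation}
By the Hodge index theorem, $-H\lambda^2$ is positive definite on these $\lambda$.

\subsection{Objects of rank one}

\begin{Lem}\label{lem:ideal}
Let $a$ be as in \eqref{eq:a}, with $w=s(a)>w_n$. An object $A \in \mathcal{B}$ of class $a$ is $w$-semistable if and only if it is a torsion free sheaf.
\end{Lem}

\begin{proof}
Let $A$ be a torsion free sheaf, and suppose that $F \subset A$ is a $w$-semistable subobject of positive tilt slope. Then $F$ is a torsion free sheaf, so $r(F) \geq 1$ and $s(F)>wr(F)$. The Bogomolov inequality gives $c(F)>\sqrt{2w}>n-\eta$. Hence $c(F)=n$ and $c(A/F)=0$. But then $s-wr$ is non-negative on $A/F$, positive on $F$ and zero on $A$, a contradiction.

Conversely, let $A$ be $w$-semistable. The sheaf $H^0(A)$ has positive rank. Let $G$ be its torsion free slope semistable quotient of minimal slope. It is a quotient of $A$ in $\mathcal{B}$, so $s(G) \geq wr(G)$. The Bogomolov inequality gives $c(G)>(n-\eta)r(G)$. Therefore
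\[
n \geq c(H^0(A))>(n-\eta)\,r(H^0(A)).
\]
As $n \geq 2\eta$, the rank of $H^0(A)$ is one. Thus $H^{-1}(A)=0$ and $c(G)=n$. The torsion subsheaf of $A$ then has $c=0$, so it vanishes by semistability.
\end{proof}

The next result explains why $\Ztop$ appears, rather than the DT or the stable pairs series.

\begin{Prop}\label{prop:top}
Let $w>w_n$ and $c(a) \leq n$. Then $J_w(a)=0$ unless $c(a)=n$, $r(a)=\pm1$ and $s(a)=wr(a)$. If $a$ is as in \eqref{eq:a} and $s(a)=w$, then
\[
J_w(a)=T\,Z_{\beta,m}.
\]
\end{Prop}

\begin{proof}
By \eqref{eq:bounds}, an object of $\cP_w$ with $r \neq 0$ has $c>|r|(n-\eta)$. Consider an object with $c \leq n$. Either all its simple factors have rank zero, or one factor has $c=n$ and $r=\pm1$ and the others have the form $\cO_x[-1]$.

It follows that $\delta_+=\delta_-$ in degrees at most $n$. In these degrees $g_{\pm}-1$ is supported on classes with $c=n$ and $r=\mp1$. Let $\delta_0$ be the characteristic function of the objects of degree zero. Modulo degrees greater than $n$, equation \eqref{eq:x} becomes
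\[
x_w=\delta_0^{-1/2}(g_--g_+)\,\delta_0^{1/2}=\exp\big(-\tfrac12\,\mathrm{ad}\log\delta_0\big)(g_--g_+).
\]
This proves the first statement.

An object of rank one and degree $n$ contributes to $g_-$ if and only if it has no quotient $\cO_x[-1]$. This means that $R=0$ in \eqref{eq:tri}. By Lemma \ref{lem:ideal}, these objects are the sheaves $I_C \otimes L$, with $L$ a line bundle and $\dim C \leq 1$. Their moduli stack consists of $T$ copies of the product of a Hilbert scheme with $B\Gm$. So $\int g_{-,a}=T\,I_{\beta,m}$.

By \cite[\S 6.3]{JS}, the component of $\log\delta_0$ of class $-k\pt$ has integral $-\chi_X\sum_{l|k}l^{-2}$. Also $\chi(-k\pt,a)=k$. Theorem \ref{thm:known}(2) now shows that $\mathrm{ad}\log\delta_0$ acts on the generating series in $q^m$ as multiplication by
\[
\chi_X\sum_{k \geq 1}(-q)^k\,k\sum_{l|k}l^{-2}=\chi_X\log M(-q).
\]
Hence $\exp(-\frac12\mathrm{ad}\log\delta_0)$ acts as multiplication by $M(-q)^{-\chi_X/2}$. Compare with \eqref{eq:top}.
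\end{proof}

\subsection{The formula}

\begin{Thm}\label{thm:osv}
Let $v \in \Lambda^{\sigma}$ satisfy
\[
\ch_1(v)=2nH, \qquad \ch_3(v)>H^3\big(\tfrac13n(n-\eta)^2+2\gamma n\big).
\]
Then
\[
\DT(v)=T\sum_{\lambda,\beta,m,j}(-1)^{N(a)+j+1}\Big(\frac12N(a)-j\Big)\,Z_{\beta,m}\,\DT(-j\pt).
\]
The sum is finite. It runs over $j \geq 0$ and classes $a$ as in \eqref{eq:a} with $\iota^*\lambda=-\lambda$ and $d(a)<H^3\eta(n-\frac{\eta}{2})$, subject to
\begin{equation}\label{eq:charges}
\ch_2(v)=2nH\lambda-\beta+\iota^*\beta, \qquad \ch_3(v)=\tfrac13n^3H^3-2n\,d(a)-2\lambda\beta-2m-j.
\end{equation}
For these classes,
\[
N(a)=N_n-2nH\beta-m+\kappa\big(\tfrac12S\lambda^2-S\beta\big),
\]
where $N_n=N(e^{nH})=\frac12\chi(\cO_X(2nH))+\kappa(1+\frac12n^2H^2S)$.
\end{Thm}

\begin{proof}
The hypothesis says that $t(v)>(\frac{w_n}{3}+\gamma)c(v)$. By \eqref{eq:bounds}, $\DT_w(v)=0$ for $w$ slightly greater than $w_n$. So $\DT(v)$ is the sum of the jumps at the finitely many walls $w>w_n$ in degree $2n$.

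Apply Theorem \ref{thm:wc} at such a wall. The operator $\rho_a$ raises the degree by $2c(a)$, and $c(v)=2n$. By Proposition \ref{prop:top}, only the linear term of the exponential contributes to the jump. Moreover $c(a)=n$, $r(a)=\pm1$, and $\rho_a$ acts on a class $-j\pt$ of degree zero. The classes $a$ and $\sigma a$ contribute equally, so we may take $r(a)=1$ and drop the factor $\frac12$. Then $w=s(a)$, $J_w(a)=T\,Z_{\beta,m}$ and $\chi(a,-j\pt)=-j$. This gives the stated summand.

By \eqref{eq:st}, the condition $s(a)>w_n$ is the stated bound on $d(a)$. The equation $v=a+\sigma a-j\pt$ forces $\iota^*\lambda=-\lambda$, whence $\lambda^3=SH\lambda=0$. Its remaining components are \eqref{eq:charges}. Finally, $a \cdot \iota^*a=e^{2nH}(1,0,-\beta-\iota^*\beta,-2m)$, so the formula for $N(a)$ follows from Lemma \ref{lem:N}.
\end{proof}

\begin{Cor}\label{cor:osv}
Suppose that $H$ generates $\mathrm{Pic}(X)$ modulo torsion. Then the identity of Theorem \ref{thm:A} holds for all $n \geq 2$ with $(n-1)^2 \geq 2w_0$.
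\end{Cor}

\begin{proof}
Here $\eta=1$ and $\lambda=0$. The term $(\beta,m,j)$ contributes to the coefficient of $q^{2nH\beta+2m+j}$, and $N(a)=N_n-(2n+\kappa b)H\beta-m$. It remains to note that
\[
(-1)^{N+j+1}\Big(\frac N2-j\Big)=\frac12\frac{\partial}{\partial y}\Big|_{y=-1}\,y^N(-y^{-2})^j. \qedhere
\]
\end{proof}

\subsection{Recovering Gromov-Witten theory}

\begin{Lem}\label{lem:bounded}
Fix $d_0,K \in \mathbb{R}$. For all sufficiently large $n$ the following holds. If $a$ is as in \eqref{eq:a}, with $s(a)>w_n$, $Z_{\beta,m} \neq 0$ and
\[
\ch_3(a) \geq \tfrac16n^3H^3-nd_0-K,
\]
then $d(a) \leq d_0$.
\end{Lem}

\begin{proof}
By Proposition \ref{prop:top}, $a$ is the class of an object of $\cP_{s(a)}$. So \eqref{eq:bounds} and \eqref{eq:st} give
\[
\ch_3(a) \leq \tfrac16n^3H^3-\tfrac13n\,d(a)+\gamma H^3n.
\]
Hence $d(a)$ is bounded independently of $n$. Since $\beta$ is effective or zero, $(\lambda,\beta)$ lies in a finite set which is independent of $n$. For each $\beta$, the integers $m$ with $Z_{\beta,m} \neq 0$ are bounded below. By \eqref{eq:st}, $n(d(a)-d_0)$ is therefore bounded above independently of $n$. As $d(a)$ takes finitely many values, the lemma follows.
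\end{proof}

In the next statement we regard the classical data as given: the cohomology ring of $X$, the action of $\iota$ on it, and the classes $c_2(X)$ and $S$.

\begin{Thm}\label{thm:gw}
Fix $\kappa$. The invariants $\DT(v)$, for $v \in \Lambda^{\sigma}$ and $\iota$-invariant polarizations $H$, determine every coefficient of $\Ztop$.
\end{Thm}

\begin{proof}
Fix a class $\beta_1$ which is effective or zero. There are finitely many effective classes of bounded degree. After perturbing and rescaling $H$, we may therefore assume that $H\beta$ determines $\beta+\iota^*\beta$ among effective classes with $H\beta \leq H\beta_1$. We recover $Z_{\beta_0,m_0}$ for $H\beta_0 \leq H\beta_1$ by induction, first on $H\beta_0$ and then on $m_0$.

For $n \gg 0$, Theorem \ref{thm:osv} applies to
\[
v=\big(0,\ 2nH,\ \iota^*\beta_0-\beta_0,\ \tfrac13n^3H^3-2nH\beta_0-2m_0\big).
\]
Each term has $2\ch_3(a) \geq \ch_3(v)$. By Lemma \ref{lem:bounded}, each non-zero term has $d(a) \leq H\beta_0$. So $(\lambda,\beta)$ lies in a fixed finite set, and for $n \gg 0$ the first equation in \eqref{eq:charges} forces $H\lambda=0$. Hence $\lambda=0$ and $\beta-\iota^*\beta=\beta_0-\iota^*\beta_0$. Either $H\beta<H\beta_0$, or $\beta=\beta_0$ and $2m+j=2m_0$.

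All terms are thus known by induction, except the one with $(\beta,m,j)=(\beta_0,m_0,0)$. This term is $\pm\frac12T\,N(a)\,Z_{\beta_0,m_0}$. Since $N(a)=\frac23H^3n^3+O(n^2)$ is non-zero for $n \gg 0$, we can solve for $Z_{\beta_0,m_0}$.
\end{proof}

\subsection{Examples}

\begin{Ex}
The term $\lambda=\beta=m=j=0$ of Theorem \ref{thm:osv} is $\frac12T(-1)^{N_n-1}N_n$. When $T=1$ it counts the cokernels of the maps $\cO_X(-nH) \rightarrow \cO_X(nH)$ given by non-zero $\kappa$-eigensections. These self-dual sheaves form a $\mathbb{Z}_2$-gerbe over $\mathbb{P}^{N_n-1}$, whose weighted Euler characteristic is indeed this number.
\end{Ex}

\begin{Ex}
Let $X$ be a smooth quintic whose equation is even in $x_0$, and let $\iota$ negate $x_0$. Then $S=H$, $T=1$, $\chi_X=-200$ and $w_0=\gamma=0$. Take $n=2$, so that $N_2=35+11\kappa$. Corollary \ref{cor:osv} applies modulo $q^{10}$ and involves curves of degree $d \leq 7$. For $2 \leq d \leq 7$, the plane curve bound and the Castelnuovo bound of \cite{LR} give $4d+2m \geq 10$. So only lines contribute, and modulo $q^{10}$,
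\[
Z_2^{\sigma}(q)=\frac12\frac{\partial}{\partial y}\Big|_{y=-1}\left(\frac{y^{35+11\kappa}}{M(-q^2/y)^{100}}\Big(1+\frac{2875\,q^6\,y^{-5-\kappa}}{(1+q^2/y)^2}\Big)Z_0^{\sigma}\Big(-\frac{q}{y^2}\Big)\right).
\]
\end{Ex}

\section{Polar and non-polar invariants}\label{sec:polar}

Put $C=\frac{w_0}{3}+\gamma$ and call $v \in \Lambda^{\sigma}$ polar if $t(v)>C\,c(v)$. In this section a combination means a finite linear combination whose coefficients are polynomials in the numbers $J_w(a)$, and hence in ordinary DT invariants of $X$. The coefficients of these polynomials are rational numbers computed from $\chi$, $N$, $T$ and $\chi_X$.

\begin{Thm}\label{thm:polar}
Let $v \in \Lambda^{\sigma}$.
\begin{enumerate}
\item If $v$ is polar, then $\DT(v)$ is a combination of invariants $\DT(v')$ with $v'$ non-polar and $c(v')<c(v)$.
\item For any $v$, the invariant $\DT(v)$ is a combination of invariants $\DT(v')$ with $v'$ polar.
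\end{enumerate}
\end{Thm}

\begin{proof}
By \eqref{eq:low}, the operators $\rho_a$ in Theorem \ref{thm:wc} strictly raise the degree. Fix $w>w_0$ which is not a wall in degree $c(v)$, and cross the finitely many walls above $w$. Induction on the degree shows that $\DT(v)-\DT_w(v)$ is a combination of large volume invariants of smaller degree. If $v$ is polar, then \eqref{eq:bounds} gives $\DT_w(v)=0$ for $w$ close to $w_0$. A second induction on the degree removes the polar terms from the combination. This proves (1).

For (2) we may assume that $c(v) \geq 0$. Put $v_n=v+e^{nH}-e^{-nH}$ with $n \gg 0$. Then $c(v_n)=2n+c(v)$ and $t(v_n)=\frac13n^3+t(v)$, so $v_n$ is polar. Below, the implied constants depend on $v$ but not on $n$.

By \eqref{eq:bounds}, $\cP_w$ has an object of class $v_n$ only if $\sqrt{2w} \geq n-O(1)$. Hence $\DT(v_n)$ is the sum of its jumps at walls in this range. By \eqref{eq:low}, the classes $a$ which occur there have $c(a) \geq n-O(1)$. So only the linear term of the exponential contributes. Each contribution is a rational multiple of
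\[
J_w(a)\,\DT_{w_-}(v'), \qquad v'=v_n-a-\sigma a.
\]
Here $c(v')=O(1)$. Thus $w_-$ lies in the large volume chamber of $v'$, and $\DT_{w_-}(v')=\DT(v')$.

Consider a non-zero contribution. Applying \eqref{eq:bounds} at a fixed point of the large volume chamber shows that $t(v')$ is bounded above. Therefore
\begin{equation}\label{eq:squeeze}
\frac{n^3}{6}-O(1) \leq t(a) \leq \Big(\frac w3+\gamma\Big)c(a) \leq \frac{c(a)^3}{6}+\gamma\,c(a),
\end{equation}
where the last step uses \eqref{eq:low}. For $n \gg 0$ this excludes $c(a) \leq n-\eta$. If $c(a)>n$, then $c(v')<c(v)$.

Suppose that $c(a)=n$. Then \eqref{eq:squeeze} gives $w \geq \frac12n^2-O(1)>w_n$, so Proposition \ref{prop:top} applies. After exchanging $a$ and $\sigma a$ if necessary, $a$ is as in \eqref{eq:a}. Lemma \ref{lem:bounded} with $d_0=0$ gives $\lambda=\beta=0$. Hence $m \geq 0$ and $v'=v+2m\pt$.

We have shown that
\[
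\DT(v_n)=\pm\,T\Big(\chi(e^{nH},v)+\frac12N_n\Big)\DT(v)+\cdots,
\]
where the omitted terms form a combination of invariants $\DT(v')$ with $c(v')<c(v)$ or with $v'=v+2m\pt$, $m>0$. Since $r(v)=0$, we have $\chi(e^{nH},v)=O(n^2)$, while $N_n$ grows like $n^3$. So we can solve for $\DT(v)$. In a fixed degree the invariants vanish for $t \gg 0$. Part (2) follows by induction on $c(v)$ and descending induction on $t(v)$.
\end{proof}

\footnotesize

\begin{thebibliography}{99}

\bibitem{AHR} J. Alper, J. Hall and D. Rydh, A Luna \'etale slice theorem for algebraic stacks, \emph{Ann. of Math.} 191 (2020).

\bibitem{AHLH} J. Alper, D. Halpern-Leistner and J. Heinloth, Existence of moduli spaces for algebraic stacks, \emph{Invent. Math.} 234 (2023).

\bibitem{BMS} A. Bayer, E. Macr\`i and P. Stellari, The space of stability conditions on abelian threefolds, and on some Calabi-Yau threefolds, \emph{Invent. Math.} 206 (2016).

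\bibitem{BMT} A. Bayer, E. Macr\`i and Y. Toda, Bridgeland stability conditions on threefolds I, \emph{J. Algebraic Geom.} 23 (2014).

\bibitem{Beh} K. Behrend, Donaldson-Thomas type invariants via microlocal geometry, \emph{Ann. of Math.} 170 (2009).

\bibitem{BBBJ} O. Ben-Bassat, C. Brav, V. Bussi and D. Joyce, A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications, \emph{Geom. Topol.} 19 (2015).

\bibitem{Bri} T. Bridgeland, Hall algebras and curve-counting invariants, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{Bu1} C. Bu, Enumerative invariants in self-dual categories. I. Motivic invariants, arXiv:2302.00038.

\bibitem{Bu2} C. Bu, Orthosymplectic Donaldson-Thomas theory, arXiv:2503.20667.

\bibitem{Bu3} C. Bu, Proper moduli spaces of orthosymplectic complexes, arXiv:2512.24275.

\bibitem{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo and T. P\u{a}durariu, Cohomology of symmetric stacks, arXiv:2502.04253.

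\bibitem{CF} Y. Cheng and S. Feyzbakhsh, Stability conditions on threefolds, arXiv:2607.04788.

\bibitem{DEP} F. Denef, M. Esole and M. Padi, Orientiholes, arXiv:0901.2540.

\bibitem{DM} F. Denef and G. Moore, Split states, entropy enigmas, holes and halos, arXiv:hep-th/0702146.

\bibitem{Fey} S. Feyzbakhsh, Explicit formulae for rank zero DT invariants and the OSV conjecture, arXiv:2203.10617.

\bibitem{FT1} S. Feyzbakhsh and R. Thomas, Curve counting and S-duality, \emph{\'Epijournal G\'eom. Alg\'ebrique} 7 (2023).

\bibitem{FT2} S. Feyzbakhsh and R. Thomas, Rank $r$ DT theory from rank $1$, \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem{FY} H. Franzen and M. Young, Cohomological orientifold Donaldson-Thomas invariants as Chow groups, \emph{Selecta Math.} 24 (2018).

\bibitem{HL} D. Halpern-Leistner, On the structure of instability in moduli theory, arXiv:1411.0627.

\bibitem{Joy1} D. Joyce, Motivic invariants of Artin stacks and `stack functions', \emph{Q. J. Math.} 58 (2007).

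\bibitem{Joy2} D. Joyce, Configurations in abelian categories. III, \emph{Adv. Math.} 215 (2007).

\bibitem{Joy3} D. Joyce, A classical model for derived critical loci, \emph{J. Differential Geom.} 101 (2015).

\bibitem{JS} D. Joyce and Y. Song, A theory of generalized Donaldson-Thomas invariants, \emph{Mem. Amer. Math. Soc.} 217 (2012).

\bibitem{KL} Y.-H. Kiem and J. Li, A wall crossing formula of Donaldson-Thomas invariants without Chern-Simons functionals, \emph{Asian J. Math.} 17 (2013).

\bibitem{Li} C. Li, On stability conditions for the quintic threefold, \emph{Invent. Math.} 218 (2019).

\bibitem{LLL} C. Li, Z. Liu, Z. Liu, E. Macr\`i, A. Perry, P. Stellari and X. Zhao, Stability conditions and moduli spaces on projective families, arXiv:2607.28411.

\bibitem{LLPZ} C. Li, Z. Liu, A. Perry and X. Zhao, Generalized Bogomolov-Gieseker inequalities via Frobenius, arXiv:2610.18595.

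\bibitem{LR} Z. Liu and Y. Ruan, Castelnuovo bound and higher genus Gromov-Witten invariants of quintic 3-folds, arXiv:2210.13411.

\bibitem{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande, Gromov-Witten theory and Donaldson-Thomas theory, I, \emph{Compos. Math.} 142 (2006).

\bibitem{OAI} OpenAI, Prescribed large-volume charges on threefolds with trivial canonical bundle, preprint (2026), github.com/openai/math.

\bibitem{Par} J. Pardon, Universally counting curves in Calabi-Yau threefolds, arXiv:2308.02948.

\bibitem{PT} D. Piyaratne and Y. Toda, Moduli of Bridgeland semistable objects on 3-folds and Donaldson-Thomas invariants, \emph{J. Reine Angew. Math.} 747 (2019).

\bibitem{Rek} N. Rekuski, An asymptotic $\Gamma$-BMT inequality, arXiv:2610.31399.

\bibitem{Toda1} Y. Toda, Bogomolov-Gieseker type inequality and counting invariants, \emph{J. Topol.} 6 (2013).

\bibitem{Toda2} Y. Toda, Hall algebras in the derived category and higher-rank DT invariants, \emph{Algebr. Geom.} 7 (2020).

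\bibitem{Young} M. Young, Representations of cohomological Hall algebras and Donaldson-Thomas theory with classical structure groups, \emph{Comm. Math. Phys.} 380 (2020).

\end{thebibliography}

\end{document}
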